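\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{question}[thm]{Question}

\begin{document}

\begin{center}
\Large\textbf{The elliptic curves parametrized by modular units}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}

\emph{Abstract.}
Brunault proved that only finitely many elliptic curves over $\Q$ can be parametrized by modular units, and asked for the full list. We determine this list: it has 67 members, and the largest conductor is 256. We also show that finiteness persists for elliptic curves over $\C$ and modular units of arbitrary level.

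\vspace{.5cm}

A modular unit is a modular function whose zeros and poles are cusps. When the coordinates on a plane model of an elliptic curve $E$ are modular units, the regulator formula of \cite{zudilin} can often be used to relate the Mahler measure of the model to $L(E,2)$. This led Zudilin to ask which elliptic curves have such coordinates. Brunault \cite{brunault} showed that there are only finitely many, provided that everything is defined over $\Q$ and that the level equals the conductor. His proof goes through Watkins' estimate for the modular degree \cite{watkins}, and the resulting bound on the conductor is far beyond any table. He gave 31 examples and left two problems open:

\begin{center}
\emph{What is the complete list? What happens if the level and the base field are arbitrary?}
\end{center}

We solve the first problem in Sections \ref{sec list}--\ref{sec classes}: there are exactly 67 curves (Theorem \ref{thm list}). We bound the conductor by counting supersingular points and by using congruences between the orders of an eta quotient at the cusps. The isogeny classes which survive are then examined individually. In Section \ref{sec level} we show that only finitely many elliptic curves over $\C$ can be parametrized by modular units, all congruence subgroups being allowed (Theorem \ref{thm level}). Section \ref{sec questions} records what remains open.

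\section{A classification result}\label{sec list}

\begin{definition}[\cite{brunault}]\label{def}
An elliptic curve $E/\Q$ of conductor $N$ is \emph{parametrized by modular units} if $\Q(E)\cong\Q(u,v)$ for some $u,v\in\mathcal{O}(Y_1(N))^\times$.
\end{definition}

\begin{thm}\label{thm list}
The elliptic curves over $\Q$ which are parametrized by modular units are exactly the 67 curves of Table \ref{table list}. The list does not change if more than two units are allowed in Definition \ref{def}.
\end{thm}

\begin{table}[h!]
\small
\begin{tabular}{c|p{14.5cm}}
I & 11a3, 14a1, 14a4, 14a6, 15a1, 15a3, 15a8, 17a4, 19a3, 20a1, 20a2, 21a1, 24a1, 24a3, 24a4, 26a3, 27a3, 27a4, 30a1, 32a1, 32a4, 35a3, 36a1, 36a2, 40a3, 44a1, 54a3, 56a1, 92a1, 108a1\\
\hline
II & 17a2, 21a4, 27a1, 45a1, 49a1, 50a1, 50b1, 54b1\\
\hline
III & 20a4~$(-11,-1)$, 24a2~$(-7,-8)$, 32a2~$(0,-1)$, 32a3~$(-6,1)$, 36a3~$(9,27)$, 40a1~$(-3,-4)$, 48a1~$(-2,-3)$, 48a3~$(7,-8)$, 48a4~$(1,1)$, 52a2~$(-3,-1)$, 64a1~$(0,-4)$, 64a4~$(0,1)$, 72a1~$(3,9)$, 80a1~$(3,-4)$, 80a2~$(-3,1)$, 80b2~$(-1,-1)$, 80b4~$(11,-1)$, 96a1~$(1,-2)$, 96b1~$(-1,-2)$, 128a1~$(-2,2)$, 128b2~$(-2,-1)$, 128c1~$(2,2)$, 128d2~$(2,-1)$, 144a1~$(3,3)$, 144a3~$(-9,27)$, 144b1~$(-3,9)$, 208c2~$(3,-1)$, 256b1~$(0,-2)$, 256c1~$(0,2)$
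\end{tabular}
\medskip
\caption{The complete list, with Cremona's labels. In row III, the pair $(\alpha,\beta)$ gives a model $y^2=x(x^2+\alpha x+\beta)$ on which $x$ and $y$ are modular units.}\label{table list}
\end{table}

\begin{remarks}
\begin{enumerate}
\item Row I is \cite[Table 1]{brunault}, and 49a1 is \cite[Example 8]{brunault}. Row III lies in a case overlooked in the implication (b)$\Rightarrow$(c) of \cite[Prop.~5]{brunault} and in \cite[Example 9]{brunault}: the odd function $y$ is supported in $E[2]$. We do not use that implication.
\item The proof needs no new machine computation, but it depends on the published tables \cite{brunault,cremona,stevens}. The entries we need are stated in Section \ref{sec classes}. We take them as known and have not recomputed them by machine. Section \ref{sec level} uses no tables.
\end{enumerate}
\end{remarks}

We use the model of $X_1(N)$ in which the cusp $\infty$ is rational. It is isomorphic over $\Q$, through $w_N$, to the model of \cite{brunault}. The \emph{denominator} of a cusp $x/y$ in lowest terms is $d=(y,N)$. On $X_1(N)$, the cusps of denominator $d$ are defined over $\Q(\zeta_{N/d})$. On $X_0(N)$, they form a single Galois orbit, with field of definition $\Q(\zeta_{(d,N/d)})$.

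Fix an isogeny class of conductor $N$, with newform $f=\sum a_nq^n$. For $i=0,1$, let
\[
\varphi_i:X_i(N)\to E_i=\C/\Lambda_i,\qquad \tau\mapsto\sum_{n\geq1}\frac{a_n}{n}q^n
\]
be the optimal parametrization. Let $\lambda:E_1\to E_0$ be the natural isogeny and $A$ its kernel. The diamond operators act on $E_1$ as the translations by the points of $A$, and these points are rational \cite[\S1]{brunault}. Put
\[
m=\deg\varphi_0,\qquad a=\#A,\qquad \mu=m/a,
\]
so that $\deg\varphi_1=\mu\,\phi(N)/2$.

Up to a translation, every non-constant $\Q$-morphism from $X_1(N)$ to a curve $E$ of the class is $\varphi_1$ followed by an isogeny $E_1\to E_1/C=E$ \cite[Prop.~1.4]{stevens}. Given $C$, let $S(E)\subset E(\Qb)$ be the set of points whose fibre consists of cusps. These are torsion points, by the Manin--Drinfeld theorem. A \emph{unit} on $E$ is a function in $\Q(E)^\times$ supported in $S(E)$. An \emph{orbit} is a Galois orbit, which we also view as a divisor. Write $S_i=S(E_i)$ and $s=\#S_1$. Then $S_1=\lambda^{-1}(S_0)$, and $S_0$ is stable under the Atkin--Lehner involutions.

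Call $f$ \emph{admissible} if the units on $E_1$ generate a field of genus one. This holds whenever the function field of some curve in the class is generated by modular units of level $N$, in any number. Since a single function generates a field of genus zero, admissibility forces $S_1$ to contain at least three orbits.

\begin{lem}\label{lem gen}
Let $E=E_1/C$ and $S=S(E)$.
\begin{enumerate}
\item[(a)] If every orbit in $S$ is stable under $-1$ and $E[2]\not\subset S$, then all units on $E$ are even.
\item[(b)] Suppose that $S$ contains $0$ and a rational point $P$ of prime order $\ell$. Then $E$ is parametrized by modular units in each of the following cases:
\begin{enumerate}
\item[(i)] $\ell=2$ and $E[2]\subset S$;
\item[(ii)] $\ell=2$ and some orbit $O\subset S$ is not stable under $-1$;
\item[(iii)] $\ell$ is odd and some orbit $O\subset S$ has $2$ or $4$ elements.
\end{enumerate}
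\end{enumerate}
\end{lem}

\begin{proof}
(a) Every unit is even or odd, and an odd function has odd order at each point of $E[2]$.

(b) Let $u$ have divisor $\ell(P)-\ell(0)$. As $[\Q(E):\Q(u)]=\ell$ is prime, it suffices to find a unit $v\notin\Q(u)$. In case (i) take $v=y$. Otherwise let the divisor of $v$ be a nonzero multiple of $O-\#O\cdot(0)$. In case (ii), $v$ is not even. In case (iii), suppose that $v\in\Q(u)$. Then $O$ is a union of fibres of $u$, and $u$ has the same ramification index at all points of $O$. The size of these fibres divides both $\ell$ and $\#O$. So $u$ is totally ramified at four points or more, which the Riemann--Hurwitz formula forbids.
\end{proof}

Suppose that $p^n\|N$ with $n\geq2$. Then $a_k=0$ whenever $p\mid k$, so that
\begin{equation}\label{eq trace}
\sum_{j\bmod p}\varphi_i(\tau+j/p)=0 .
\end{equation}
We call a cusp of denominator $d$ \emph{upper}, \emph{middle} or \emph{lower} at $p$ according as $v_p(d)$ is larger than, equal to or smaller than $n/2$. Let $w_p$ be the Atkin--Lehner involution at $p$. We have $\varphi_0\circ w_p=\pm\varphi_0+t_p$ with $t_p=\varphi_0(w_p\infty)\in E_0(\Q)_\tors$.

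\begin{lem}\label{lem cusps}
In (b)--(d), assume that $p^n\|N$ with $n\geq 2$.
\begin{enumerate}
\item[(a)] The orbit of $\varphi_1(0)$ is $\varphi_1(0)+A$. If $a>1$ and $S_1\neq\emptyset$, then $S_1$ contains an irrational point.
\item[(b)] We have $pA=0$. In particular $a=1$ if there are two primes of additive reduction.
\item[(c)] The map $\varphi_0$ sends upper cusps into $E_0[p]$ and lower cusps into $t_p+E_0[p]$.
\item[(d)] Suppose that $n\geq4$ is even. If $c$ is a middle cusp of $X_0(N)$, then the cusps $c+j/p$ are the conjugates of $c$ under a subgroup of order $p$ of $\Gal(\Q(c)/\Q)$. Moreover $pt_p=0$.
\item[(e)] If $f$ is admissible, $a=1$ and $v_2(N)\in\{4,6,8\}$, then $E_0[2]\subset S_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The conjugates of the cusp $0$ are its images under the diamond operators. Further, $w_N$ acts on $E_1$ by $P\mapsto\pm P+\varphi_1(0)$ and preserves $S_1$.

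(b) The correspondence $U_p$ has degree $p$, commutes with the diamond operators, and kills $\varphi_1$ by \eqref{eq trace}.

(c) On $X_0(N)$, the cusp $x/d$ depends only on $x$ modulo $(d,N/d)$. If it is upper, then $(d,N/d)$ divides $d/p$, so all the terms of \eqref{eq trace} are equal. For lower cusps, apply $w_p$.

(d) Adding $j/p$ multiplies $x$ by the elements of $(\Z/(d,N/d)\Z)^\times$ congruent to $1$ modulo $(d,N/d)/p$. This gives the first assertion. As $w_p$ is defined over $\Q$, it permutes these sets of $p$ conjugates. Summing $\varphi_0\circ w_p=\pm\varphi_0+t_p$ over one of them gives $pt_p=0$.

(e) By (c), (d) and \eqref{eq trace}, every orbit in $S_0$ is stable under $-1$. Apply Lemma \ref{lem gen}(a).
\end{proof}

\section{Bounding the conductor}\label{sec bound}

We have $v_2(N)\leq8$, $v_3(N)\leq5$ and $v_p(N)\leq2$ for $p\geq5$. We shall use the following consequences of Tate's algorithm (see the tables in \cite{papa}), for a curve $E/\Q$ of conductor $N$ and discriminant $\Delta$.
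\begin{enumerate}
\item[(L1)] If $p^2\mid N$, the prime-to-$p$ part of $E(\Q)_\tors$ has order at most $4$. If $27\mid N$, then $E(\Q)[2]=0$.
\item[(L2)] If $v_3(N)=4$, then $v_3(\Delta)$ is even and $v_3(j(E))>0$.
\item[(L3)] If $v_2(N)=8$, then $v_2(\Delta)$ is odd.
\end{enumerate}

By Corbett and Saha \cite[Thm 1.1]{cs}, the ramification index of $\varphi_0$ at a cusp of denominator $d$ is a product $e_2e_3$, where $e_p$ is a power of $p$ depending only on $f$ and $v_p(d)$. We have $e_p=1$ unless the cusp is middle at $p$ and $p^{v_p(N)}$ equals $16$, $64$, $256$ or $81$. In these cases $e_p$ is at most $4$, $4$, $8$ or $3$ respectively. Hence the sum of the ramification indices at the cusps is at most $\Sigma(N)$, where $\Sigma$ is the multiplicative function given below. We put $\nu(N)=N\prod_{p\mid N}(1+1/p)$ and $R=\nu/\Sigma$.
\[
\begin{array}{c|cc|cccccc|ccc}
N&p&p^2&8&16&32&64&128&256&27&81&243\\ \hline
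\Sigma(N)&2&p+1&4&12&8&24&16&80&6&24&18\\
R(N)&(p+1)/2&p&3&2&6&4&12&24/5&6&9/2&18
\end{array}
\]
Counting the points above $S_0$ with multiplicity, as in \cite[\S2]{brunault}, we obtain
\begin{equation}\label{eq upper}
s\mu=m\cdot\#S_0\leq\Sigma(N).
\end{equation}

The next lemma is Ogg's argument \cite{ogg} (see also \cite[\S1]{watkins}), carried out on $X_1(N)$. Let $\kappa(N)$ be the minimum of $12(\ell+1)^2/(\ell-1)$ over the primes $\ell\nmid N$. For $\ell=2,3,5,7,11$, this expression equals $108$, $96$, $108$, $128$, $172.8$.

\begin{lem}\label{lem ogg}
We have $\mu\geq\nu(N)/\kappa(N)$, and therefore
\begin{equation}\label{eq main}
sR(N)\leq\kappa(N).
\end{equation}
These inequalities are strict if $a=1$.
\end{lem}

\begin{proof}
Let $\ell\nmid N$. By the mass formula, $X_1(N)$ has $(\ell-1)\phi(N)\nu(N)/24$ supersingular points over $\overline{\F}_\ell$. The square of Frobenius acts on them as a fixed diamond operator. So their images under $\varphi_1$ lie in one coset of $E_1(\F_{\ell^2})$, which has at most $(\ell+1)^2$ elements. Each fibre has at most $\mu\phi(N)/2$ points, whence the bound. If $a=1$, the coset also contains the image of the cusp $\infty$.
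\end{proof}

If $2310\mid N$ and $\ell$ is the least prime not dividing $N$, Bertrand's postulate gives $R(N)\geq9\ell>\kappa(N)/3$. So for admissible $f$, only the five values of $\ell$ above are needed, and \eqref{eq main} leaves finitely many $N$. The following congruences will remove the largest ones.

\begin{lem}\label{lem eta}
Let $u$ be a unit on $E_0$. Write $N=p^nN'$ with $p\nmid N'$, let $d\mid N'$, and let $P_i\in E_0$ be the image of a cusp of denominator $p^id$.
\begin{enumerate}
\item[(a)] If $p\geq5$ and $n=2$, then $\ord_{P_0}u+\ord_{P_2}u\equiv\ord_{P_1}u\pmod p$.
\item[(b)] If $p^n=81$, then $\ord_{P_0}u\equiv\ord_{P_1}u\pmod 9$. If these two orders are equal for every $d$, then $\tau\mapsto\tau+1/3$ multiplies $\varphi_0^*u$ by a constant.
\end{enumerate}
\end{lem}

\begin{proof}
A modular unit on $X_0(N)$ defined over $\Q$ is a constant times $\prod_{\delta\mid N}\eta(\delta\tau)^{r_\delta}$ with $r_\delta\in\Z$ \cite[Cor.~8]{rw}. Let $o_i$ be the order of $\varphi_0^*u$ at the cusps of denominator $p^id$. Ligozat's formula reads
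\begin{equation}\label{eq ligozat}
24\,o_i=\sum_{k=0}^np^{\,n-\min(i,n-i)-|i-k|}\rho_k,\qquad
\rho_k=\sum_{\delta\mid N'}\frac{N'(d,\delta)^2}{(d,N'/d)\,d\delta}\,r_{p^k\delta}\in\Z .
\end{equation}
In case (a) we get $24(o_0+o_2-o_1)=p^2\rho_0+p\rho_1+p^2\rho_2$. In case (b) we get $10o_1-o_0-9o_2=9\rho_1$. The congruences follow, because the ramification indices at the cusps they involve are equal and prime to $p$. In case (b) we also have $o_0-o_1=3\rho_0$. If this vanishes for all $d$, then $r_\delta=0$ for all $\delta\mid N'$, since Ligozat's matrix of level $N'$ is invertible.
\end{proof}

\begin{pro}\label{pro 5}
Suppose that $f$ is admissible and that $p^2\mid N$ for some $p\geq5$. Then $N\neq196$, and either $N\leq200$ or $N\in\{245,275,294,350,490\}$.
\end{pro}

\begin{proof}
Take $p$ maximal and write $N=p^2N'$. If $p$ divides $\#E_0(\Q)_\tors$, then $p\in\{5,7\}$ by Mazur's theorem, and $N'$ is squarefree by (L1). The inequality $3R(N)\leq\kappa(N)$ then gives the result. So assume that $p\nmid\#E_0(\Q)_\tors$.

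We claim that $s\geq p+1$. If $a>1$, then $a=p$. A Galois-stable coset of $A$ containing an irrational point is a single orbit, so $s\geq2p$ by Lemma \ref{lem cusps}(a). Now let $a=1$. Choose $d\mid N'$ such that one of the points $P_0,P_1,P_2$ of Lemma \ref{lem eta} lies in $S_0$. Using $w_p$, we see that $P_0\in S_0$ if and only if $P_2\in S_0$. On Galois-invariant divisors supported in $S_0$, consider the linear form
\[
L(D)=\ord_{P_0}D+\ord_{P_2}D-\ord_{P_1}D\pmod p.
\]
It vanishes on principal divisors, hence on all divisors of degree zero. So $L=\gamma\cdot\deg$ for some $\gamma\in\F_p$, because the size of each orbit is prime to $p$ by maximality of $p$. On $\sum_{P\in S_0}(P)$ the form $L$ takes the value $2$, $1$ or $-1$, so $\gamma\neq0$. Thus every orbit in $S_0$ contains some $P_i$. It follows that $S_0$ consists of exactly three orbits $O_i\ni P_i$, and that
\[
\#O_0=\#O_2\equiv-\#O_1\pmod p.
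\]
This proves the claim.

Now \eqref{eq main} excludes $196$, and the only levels $N>200$ that it allows are $225$, $300$, $400$ and $1200$. For these we have $p=5$ and $s\leq9$, and there is a second additive prime $\ell\in\{2,3\}$, so $a=1$. The sizes of the $O_i$ are powers of $2$, with $\#O_0\leq2$. Hence $\#O_0=\#O_2=1$ and $\#O_1=4$. By Lemma \ref{lem cusps}(c) we have $P_2\in E_0(\Q)[5]=0$. So $0\in S_0$, and we may take $d=N'$. The three cusps are then upper at $\ell$, so $S_0\subset E_0[\ell]$. But the Galois group fixes $P_0\neq0$, so it acts on $E_0[\ell]$ through a group of order dividing $6$. This contradicts $\#O_1=4$.
\end{proof}

\begin{pro}\label{pro 81}
If $f$ is admissible, then $v_3(N)\neq4$.
\end{pro}

\begin{proof}
Assume that $v_3(N)=4$, so that $a\in\{1,3\}$.

Suppose that $a=3$. By Lemma \ref{lem cusps}(a), the rational torsion point $\varphi_0(0)$ is not in $\lambda(E_1(\Q))$, so its order is divisible by $3$. The dual of $\lambda$ has kernel $\mu_3$. Hence $E_0[3]\cong\Z/3\Z\times\mu_3$, and $\Delta(E_0)$ is a cube. Write $E_1$ as $y^2+\alpha xy+\gamma y=x^3$ with $A=\langle(0,0)\rangle$. Then $E_0$ has a model of discriminant $\gamma(\alpha^3-27\gamma)^3$, so we may assume that $\gamma=\beta^3$ with $\alpha,\beta$ coprime integers. For $E_1$ we have $\Delta=\beta^9(\alpha^3-27\beta^3)$ and $c_4=\alpha(\alpha^3-24\beta^3)$. Additive reduction at $3$ forces $3\mid\alpha$. Then either $v_3(\Delta)\in\{3,5\}$, or $v_3(\Delta)\geq6$ and $v_3(c_4)=2$. Both cases contradict (L2).

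Suppose now that $a=1$. By Proposition \ref{pro 5}, the cusps of $X_0(N)$ are defined over $\Q(\zeta_{144})$, which has degree $48$. By Lemma \ref{lem cusps}(c),(d) and \eqref{eq trace}, an orbit of images of cusps is of one of two types. Either its size is a power of $2$ and it lies in $E_0[3]$, or its size is $3$ times a power of $2$ and its sum is $0$.

Let $c$ be a cusp whose denominator $d$ is prime to $3$. Put $P=\varphi_0(c)$ and $Q=\varphi_0(c+1/3)$. Their orbits $O$ and $O'$ are of the first type. We claim that either both lie outside $S_0$, or $O=O'$.

Suppose that exactly one of them, say $O_*$, lies in $S_0$. Pick another orbit $\Omega\subset S_0$, and put $D=\#\Omega\cdot O_*-\#O_*\cdot\Omega$. If $\Omega$ is of the first type then $3D$ is principal, and otherwise $D$ is principal. In both cases the coefficient of $O_*$ is not divisible by $9$, contrary to Lemma \ref{lem eta}(b).

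Suppose that both lie in $S_0$ and that $O\neq O'$. Let $\iota\in\Gal(\Q(\zeta_{144})/\Q)$ invert $\zeta_9$ and fix $\zeta_{16}$. It exchanges the cusps $c\pm1/3$, so $P=-Q-\iota Q$ by \eqref{eq trace}. Thus $k=\#O'/\#O$ is an integer, and $(Q)+(\iota Q)-2(P)$ is principal. Summing over $O'$, we find that $2O'-2kO$ is principal. Hence $9\mid2+2k$, which forces $\#O'=8$. So an abelian Galois group acts transitively on $E_0[3]\setminus\{0\}$. This is impossible, as complex conjugation fixes some of these points but not all. The claim follows.

By Lemma \ref{lem eta}(b), $\tau\mapsto\tau+1/3$ therefore preserves the field generated over $\C$ by the units. This field has genus one, and $f(\tau)d\tau$ spans its regular differentials. Hence $f(\tau+1/3)=\zeta_3f(\tau)$, and $f$ has complex multiplication by $\Q(\sqrt{-3})$. The class then contains a curve $y^2=x^3+k$. Its discriminant $-432k^2$ contradicts (L2).
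\end{proof}

\begin{pro}\label{pro 256}
If $f$ is admissible and $v_2(N)=8$, then either $N=256$, or $N=768$ and $\mu\leq20$.
\end{pro}

\begin{proof}
By (L3), the field $\Q(E[2])$ contains a quadratic field ramified at $2$, for every $E$ in the class. In particular $a\leq2$. If $a=2$, then $9\nmid N$. If $a=1$, then $E_0[2]\subset S_0$ by Lemma \ref{lem cusps}(e), so $\Q(E_0[2])$ is abelian. In this case $E_0[2]$ is the union of a pair $V$ of rational points and a conjugate pair $V'$, and $27\nmid N$ by (L1).

Suppose that $9\|N$. By Lemma \ref{lem cusps}(c), the only cusps which can map into $V'$ have denominator $3d$ with $d\mid N/9$. If those of denominator $3d$ do, then those of denominator $d$ map into $V$, by \eqref{eq trace}. So do those of denominator $9d$, since $w_3\infty$ is upper at $2$ and thus $t_3\in V$. There are as many cusps of denominators $d$ and $9d$ together as of denominator $3d$, and all have the same ramification index. For $d=N/9$, the cusps of denominator $3d$ are defined over $\Q(\zeta_3)$ and do not map into $V'$, while $\infty$ maps into $V$. Hence $\deg\varphi_0^*V>\deg\varphi_0^*V'$, which is absurd.

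By Proposition \ref{pro 5} we now have $N=256M$, with $M$ a product of $k$ distinct odd primes. There are $16\cdot2^k$ cusps which are not middle at $2$, and $\varphi_0$ is unramified there. The middle cusps are permuted transitively by the Galois group together with the Atkin--Lehner involutions $w_Q$, $Q\mid M$. We claim that $\mu\leq10\cdot2^k$.

If $a=1$, then one of $V$ and $V'$ receives no middle cusp, so $2m\leq16\cdot2^k$. Let $a=2$, so that $S_0$ has at least two orbits. If some point of $S_0$ receives no middle cusp, then $m\leq16\cdot2^k$. Otherwise $S_0$ is the set of images of the middle cusps. If these are irrational, then $s\geq8$ and the claim follows from \eqref{eq upper}. If they are rational, they are killed by $2$, by Lemma \ref{lem cusps}(d) and \eqref{eq trace}. Then $S_0=E_0(\Q)[2]=\{0,\varphi_0(w_Q\infty)\}$ for some $Q\mid M$. But then the points of $E_1[2]=\lambda^{-1}(S_0)$ are defined over $\Q(\zeta_Q)$, which is unramified at $2$. This contradiction proves the claim.

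Lemma \ref{lem ogg} now gives $384R(M)\leq10\kappa(N)$, so $M\in\{1,3\}$.
\end{proof}

\begin{pro}\label{pro levels}
Let $f$ be admissible. If $s=3$, then $a=1$, $N\leq1000$, and $S_0$ consists of three rational points, two of which differ by a point of order at least $3$. If $s\geq4$, then $4\mu\leq\Sigma(N)$, and either $N\leq200$, or $N\in\{256,768\}$, or $N$ is one of
\begin{equation}\label{eq levels}
\begin{gathered}
208,\ 210,\ 216,\ 224,\ 240,\ 243,\ 245,\ 252,\ 270,\ 272,\ 288,\ 294,\ 304,\ 320,\\
336,\ 360,\ 368,\ 384,\ 448,\ 486,\ 528,\ 560,\ 576,\ 704,\ 720,\ 960,\ 1008.
\end{gathered}
\end{equation}
\end{pro}

\begin{proof}
Let $s=3$. The three points are rational, so $a=1$ by Lemma \ref{lem cusps}(a). They do not lie in one coset of $E_0[2]$, by the argument of Lemma \ref{lem gen}(a) applied after a translation. By Lemma \ref{lem cusps}(e) we have $v_2(N)\notin\{4,6,8\}$. Together with Propositions \ref{pro 5} and \ref{pro 81}, the strict inequality $3R(N)<\kappa(N)$ then gives $N\leq1000$.

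Let $s\geq4$. The integers $N>200$ which satisfy $4R(N)\leq\kappa(N)$ and are allowed by Propositions \ref{pro 5}--\ref{pro 256} are those of the statement, together with $432$ and $1728$. In these two cases $a=1$, so $E_0[2]\subset S_0$. As no cusp is middle at $3$, we also have $S_0\subset E_0[3]+E_0(\Q)$. Thus $E_0[2]$ is rational, contrary to (L1).
\end{proof}

\section{The remaining isogeny classes}\label{sec classes}

Equations, torsion subgroups, isogenies and the degrees $m$ are given in \cite[Tables 1 and 5]{cremona}. In the range considered, the Manin constant of $E_0$ is $1$ \cite{ars}. That of $E_1$ is an integer \cite[Thm 1.6]{stevens}. Hence $a$ is at most the largest ratio $\operatorname{covol}(E)/\operatorname{covol}(E_0)$ of covolumes of N\'eron lattices in the class. Equality holds for $N\leq200$, where $E_1$ is the curve of largest covolume \cite{stevens}. From these tables we need the following.
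\begin{enumerate}
\item[(T1)] If $N\leq200$, $N\neq162,196$, or if $N=256$, or if $N$ is in \eqref{eq levels}, then $4\mu\leq\Sigma(N)$ holds only for the classes in Table \ref{table classes}. For $N=768$ we have $\mu>20$.
\item[(T2)] Let $E$ have conductor at most $1000$, with its parametrization of minimal degree. Then $S(E)\cap E(\Q)$ has at least three points, two of which differ by a point of order at least $3$, exactly when $E$ is in row I of Table \ref{table list}. These curves are parametrized by modular units, and the sets $S(E)\cap E(\Q)$ are listed in \cite[Table 1]{brunault}.
\end{enumerate}
The computation behind (T2) assumes that the Manin constant is $1$. We use it only for $N\leq200$ or for $E=E_0=E_1$, where this is known.

\begin{table}[h!]
\small
\begin{tabular}{c|l||c|l}
$(m,a)$ & classes & $(m,a)$ & classes\\ \hline
$(1,5)$ & 11a & $(3,2)$ & 52a\\
$(1,4)$ & 15a, 17a & $(4,2)$ & 80a, 80b\\
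$(1,3)$ & 14a, 19a, 27a & $(4,1)$ & 72a, 96a, 96b, 112b, 128a, 128c, 144a\\
$(1,2)$ & 20a, 21a, 24a, 32a & $(6,3)$ & 54a\\
$(1,1)$ & 36a, 49a & $(8,2)$ & 128b, 128d\\
$(2,3)$ & 26a, 35a & $(8,1)$ & 144b, 192a--d, 256a--d\\
$(2,2)$ & 39a, 40a, 48a, 55a, 64a & $(12,2)$ & 208c\\
$(2,1)$ & 30a, 45a, 50a, 50b, 54b, 56a & &
\end{tabular}
\medskip
\caption{The classes to be examined}\label{table classes}
\end{table}

\begin{proof}[Proof of Theorem \ref{thm list}]
By Propositions \ref{pro 5}--\ref{pro levels}, (T1) and (T2), an admissible class is either in Table \ref{table classes}, or is one of 44a, 92a, 108a and has $s=3$. If the units on $E=E_1/C$ generate $\Q(E)$, then $\#S(E)\geq3$, so
\[
3\cdot\#C\leq s\leq\Sigma(N)/\mu .
\]
We call $E_1/C$ a \emph{candidate} if $C$ satisfies this inequality. The choice $C=E_1[2]$ gives back $E_1$, and it arises only in classes where $E_1$ turns out to be parametrized. So we only consider cyclic $C$. Below, (i), (ii), (iii) refer to Lemma \ref{lem gen}(b), and ``accepted'' means parametrized by modular units.

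\smallskip
\emph{Classes} 11a, 14a, 19a, 26a, 30a, 35a, 44a, 54a, 56a, 92a, 108a. All the candidates are in row I.

\smallskip
\emph{Classes} 15a, 17a, 21a, 27a. Here $E_0=X_0(N)$ and $S_0$ is the set of cusps. The candidates outside row I are 15a7, 17a2, 21a4 and 27a1.

For 15a7, the group $\lambda(C)$ is the kernel of $\text{15a1}\to\text{15a3}$, generated by $(-13/4,9/8)$. By (T2), $S_0=\{0,(-1,0),(-2,3),(8,18)\}$. The only difference of order $2$ between points of $S_0$ is $(-1,0)$. So $S_1$ contains no coset of $C$, and 15a7 is rejected.

The curves 17a2 and 21a4 are double covers of $E_0$. In both cases $S_0$ is not stable under $-1$: for $N=17$ the cusp $0$ has order $4$, and for $N=21$ the set $S_0$ contains $(-1,-1)$ but not its negative $(-1,2)$. Both are accepted by (ii). Finally, 27a1 is accepted by (iii), using the cusps $0$ and $\pm1/3$.

\smallskip
\emph{Classes} 20a, 24a, 32a, 36a. Again $E_0=X_0(N)$. There are $6$, $8$, $8$, $12$ cusps, and they fill up the torsion subgroup of $E_0$ over $\Q$, $\Q$, $\Q(i)$, $\Q(\zeta_3)$ respectively. For $N=20$ and $36$ we get $S_1=E_1[2]\oplus\Z/3\Z$. For $N=32$, $S_1$ is a $\Z[i]$-submodule of order $16$, so $S_1=E_1[4]$. The candidates outside row I are the quotients 20a4 and 36a3 of $E_1$ by $\Z/3\Z$, the curve $\text{24a2}=E_0/2S_0$, and 32a2, 32a3, for which $\#C\leq2$. In each case $E[2]\subset S(E)$, and (i) applies.

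\smallskip
\emph{Classes} 45a, 49a. The map $\varphi_0$ is the quotient by $w_5$ for $N=45$, and an isomorphism for $N=49$. So $S_0$ consists of $0$, the point $T=\varphi_0(0)$ of order $2$, and one irrational orbit $O$. By \eqref{eq trace} the sum of $O$ is $T$. If $O=-O$, it follows that $O$ consists of points of order $2$. Thus (i) or (ii) applies to $E_0$. The quotient $E_0/\langle T\rangle$ has at most two orbits and is rejected.

\smallskip
\emph{Classes} 50a, 50b, 54b. The group $E_0(\Q)$ has order $3$ or $5$, and $E_0$ is the only candidate. An Atkin--Lehner involution $w\neq1$ fixing $f$ acts trivially on $E_0$, so $\varphi_0$ is the quotient by $w$. Hence $S_0$ contains the images of all the cusps. The four rational cusps give two rational points. The cusps of denominator $5$ (for $N=50$) or $3$ (for $N=54$) give an orbit of size $2$ or $4$. So (iii) applies.

\smallskip
\emph{Classes} 39a, 55a. If $f$ is admissible, then $s=4$ and $S_1=A\cup(\varphi_1(0)+A)$. Since $E_0(\Q)=E_0[2]$, all orbits in $S_1$ are stable under $-1$. The points of $S_1$ are real and $\Delta(E_1)=-N<0$, so $E_1[2]\not\subset S_1$. By Lemma \ref{lem gen}(a), these classes are not admissible.

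\smallskip
\emph{Classes} 40a, 52a, 72a, 96a, 96b, 128a--d. If $km$ cusps map into a set of $k$ points, then this set lies in $S_0$. For 40a and 52a, all the cusps are rational, and we get $S_0=E_0(\Q)$. This group is $E_0[2]$ for 40a and has order $2$ for 52a. So 40a1 and $E_1=\text{52a2}$ are accepted by (i).

In the other classes there are $16$ cusps, none of them middle at $2$. We have $2t_2=0$. Indeed $E_0(\Q)_\tors$ is killed by $2$ for $N=96,128$, while for $N=72$ it has order $4$ and $3t_2=0$, as $w_2\infty$ is upper at $3$. So all the cusps map into $E_0[2]$. When $m=4$, this gives $S_0=E_0[2]$.

For 128b and 128d, the curve $E_0$ is $y^2=x(x^2\pm4x+8)$, and $\lambda$ is obtained by adjoining $\sqrt x$. The fields $\Q(\sqrt{\pm2\pm2i})$ are not abelian, so no cusp maps to an irrational point of order $2$. Thus $S_0=\{0,(0,0)\}$ and $S_1=E_1[2]$. In all these classes $E_1$ is accepted, and there are no further candidates.

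\smallskip
\emph{Classes} 48a, 80a, 80b, 112b, 144a, 144b, 208c. We have $f(\tau)=-i\,g(\tau+1/4)$, where $g$ is the newform of 24a, 40a, 20a, 56a, 36a, 72a, 52a respectively. The group $\Gamma_1(N)$ is generated by parabolic elements together with any of its congruence subgroups \cite{wohlfahrt}. So $\Lambda_1$ is the period lattice of every sufficiently small congruence subgroup, and $\Lambda_1(f)=-i\Lambda_1(g)$. Also, $S_1$ is the complement of the image of the upper half-plane. Hence the pairs $(E,S(E))$ for $f$ are the quadratic twists by $-1$ of those for $g$.

The candidates 20a2, 20a4, 24a1, 24a2, 24a4, 36a1, 36a3, 40a1, 40a3, 52a2, 72a1 satisfy $E[2]\subset S(E)$. Their twists are accepted by (i), and appear in row III. For the other candidates 20a1, 24a3, 36a2, 56a1, the set $S(E)$ is a cyclic group of rational points, by (T2) and the bound on $s$. After twisting, its orbits are of the form $\{\pm P\}$. So their twists are rejected by Lemma \ref{lem gen}(a).

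\smallskip
\emph{Class} 64a. Here $f(\tau)=\zeta_8^{-1}g(\tau+1/8)$, with $g$ of level $32$. As above, $E_1$ is $y^2=x^3+x$ and $S_1=E_1[4]$. The candidates with $\#C\leq2$, namely 64a4 and 64a1, are accepted by (i). For the other two, $C$ is generated by $(1,\sqrt2)$ or $(-1,\sqrt{-2})$. Then $S(E)\cong\operatorname{Hom}(C,\mu_4)$ is cyclic of order $4$ with irrational generators, and Lemma \ref{lem gen}(a) rejects them.

\smallskip
\emph{Classes} 192a--d. By Lemma \ref{lem cusps}(e), admissibility would give $\Q(E_0[2])\subset\Q(\zeta_8)$. This is false, since $v_3(\Delta(E_0))=1$ in all four classes.

\smallskip
\emph{Classes} 256a--d. The curve $E_0$ has a minimal model $y^2=x(x^2+\alpha x+\beta)$ with $(\alpha,\beta)=(\pm4,2)$ or $(0,\pm2)$. Write $\eta_k=\eta(k\tau)$, and put
\[
h=\frac{\eta_{16}^6}{\eta_8^3\eta_{32}^3},\qquad
x_-=\frac{\eta_8^3\eta_{32}^3}{\eta_4^2\eta_{16}^2\eta_{64}^2},\qquad
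x_+=\frac{\eta_4^2\eta_{32}^3}{\eta_8^3\eta_{64}^2}.
\]
These are modular units on $X_0(256)$, by Newman's criterion (see \cite[\S1]{rw}).

Suppose that $f$ is admissible, so that $E_0[2]\subset S_0$. The fibres above $E_0[2]$ have total degree $32$, and they contain the $16$ non-middle cusps. So they also contain the orbit of $8$ middle cusps, each with ramification index $2$. Thus $S_0=E_0[2]$, and $E_0$ is the only candidate. The middle cusps fill the fibres above either the rational pair or the irrational pair of $E_0[2]$. Since $\varphi_0(\infty)=0$, it is the irrational pair. Hence $y/x$ has double zeros at the middle cusps and simple poles at the others. By \eqref{eq ligozat} it has the same divisor as $h$. As $x=q^{-2}+\cdots$, we get
\[
x+\alpha+\beta/x=h^2=q^{-2}+O(q^6).
\]
So $x=q^{-2}-\alpha+O(q^2)$ and $dx/2y=\pm(q+\alpha q^3+\cdots)\,dq/q$. Therefore $\alpha=a_3$, and the Hasse bound excludes $\alpha=\pm4$.

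It remains to parametrize $y^2=x^3\pm2x$. Let $\theta_0$ and $\theta_1$ be the sums of $q^{4n^2}$ over the even and the odd integers $n$. Jacobi's formulas read
\[
\theta_0=\frac{\eta_{32}^5}{\eta_{16}^2\eta_{64}^2},\quad
\theta_1=\frac{2\eta_{64}^2}{\eta_{32}},\quad
\theta_0+\theta_1=\frac{\eta_8^5}{\eta_4^2\eta_{16}^2},\quad
\theta_0-\theta_1=\frac{\eta_4^2}{\eta_8},\quad
\theta_0^2+\theta_1^2=\frac{\eta_{16}^{10}}{\eta_8^4\eta_{32}^4}.
\]
With $G=\eta_{16}^2/(\eta_8\eta_{32})^2$, they give
\[
x_\pm=G\theta_0(\theta_0\mp\theta_1),\qquad 2/x_\pm=G\theta_1(\theta_0\pm\theta_1),\qquad h^2=G(\theta_0^2+\theta_1^2).
\]
Thus $h^2=x_\pm\pm2/x_\pm$, and the modular units $x=x_\pm$ and $y=hx_\pm$ satisfy $y^2=x^3\pm2x$.

\smallskip
Every accepted curve is generated by two units, and every rejection applies to the field generated by all units. This proves both assertions of the theorem.
\end{proof}

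\section{Finiteness at arbitrary level}\label{sec level}

Let $\mathcal{H}$ be the upper half-plane. A parametrization by modular units of any level gives a map $\mathcal{H}\to E$ which omits the poles of the units. One omitted point is already enough for finiteness.

\begin{thm}\label{thm level}
Up to isomorphism, only finitely many elliptic curves $E/\C$ admit a morphism $\Gamma\backslash\mathcal{H}\to E$ which is neither constant nor surjective, for some congruence subgroup $\Gamma$. Up to $\Q$-isomorphism, only finitely many elliptic curves $E/\Q$ admit such a morphism $Y_1(M)\to E$ defined over $\Q$, for some $M$.
\end{thm}

In particular, only finitely many $\Q$-curves can be parametrized by modular units. Theorem \ref{thm level} follows from the next two propositions. As in \cite{bggp}, the first compares the integrality of a $q$-expansion with its archimedean size. We write $h$ for the logarithmic Weil height.

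\begin{pro}\label{pro height}
For the curves $E/\C$ of Theorem \ref{thm level}, $j(E)$ is algebraic and $h(j(E))$ is bounded by an absolute constant. For the curves $E/\Q$ of Theorem \ref{thm level}, the invariants $c_4$ and $\Delta$ of a minimal model are bounded by an absolute constant.
\end{pro}

\begin{proof}
If $\Gamma\supset\Gamma(n)$, replacing $\tau$ by $n\tau$ gives a map invariant under $\Gamma_1(n^2)$. So we may assume that the morphism is $\varphi:X_1(M)\to E$, with $\varphi(\infty)=0$. As $E$ is a quotient of $J_1(M)$, both $E$ and $\varphi$ are defined over a number field $K$. In the second case we take $K=\Q$. Some fibre of $\varphi$ consists of cusps, and the same then holds for each conjugate of $\varphi$.

Let $\omega\neq0$ be an invariant differential on $E/K$, and write
\[
F(\tau)=\int_\infty^\tau\varphi^*\omega=bq^k+O(q^{k+1})\qquad(b\in K^\times).
\]
The numbers $\gamma=b^4c_4(E,\omega)$ and $\delta=b^{12}\Delta(E,\omega)$ do not depend on $\omega$, and $j(E)=\gamma^3/\delta$.

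We first show that $\gamma$ and $\delta$ are algebraic integers, by the argument used for the Manin constant in \cite[Thm 1.6]{stevens}. Fix a prime $\mathfrak p$ of $K$ and a Weierstrass model minimal at $\mathfrak p$, with differential $\omega$ and parameter $t=-x/y$. The curve $X_1(M)$ has a smooth model over $\Z$, not necessarily proper, whose completion along $\infty$ is $\operatorname{Spf}\Z[[q]]$. After base change, $\varphi$ extends to a map from this model to the N\'eron model of $E$. So $t\circ\varphi$ has a $\mathfrak p$-integral $q$-expansion. Its leading coefficient is $b$, which proves the assertion.

Next, fix an embedding $\sigma:K\to\C$. Write the period lattice of $\omega^\sigma$ as $\Omega(\Z+\Z\tau_\sigma)$, with $\tau_\sigma$ in the standard fundamental domain, and put $y_\sigma=\im\tau_\sigma$. On $\mathcal H$, the function $F^\sigma$ omits a translate of this lattice. So its image contains no disc of radius larger than
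\[
\rho=\tfrac12|\Omega|\sqrt{1+y_\sigma^2}.
\]
By Landau's theorem, in the form due to Ahlfors \cite{ahlfors}, a holomorphic function $G$ on the unit disc with this property satisfies $|G'(0)|\leq2\rho$. Hence $\im\tau\cdot|(F^\sigma)'(\tau)|\leq\rho$ on $\mathcal H$. Computing the $k$-th Fourier coefficient of $(F^\sigma)'$ on the line $\im\tau=1/(2\pi k)$, we find $|\sigma(b)|\leq e\rho$. This bound involves neither $M$ nor $k$. The $q$-expansions of $c_4$ and $\Delta$ now give
\begin{equation}\label{eq arch}
|\sigma(\gamma)|^3\ll y_\sigma^{12},\qquad|\sigma(\delta)|\ll y_\sigma^{12}e^{-2\pi y_\sigma}\ll e^{-\pi y_\sigma},
\end{equation}
with absolute implied constants.

Since $\prod_\sigma|\sigma(\delta)|\geq1$, the mean of the $y_\sigma$ is bounded. Therefore
\[
h(j(E))\leq\frac1{[K:\Q]}\sum_\sigma\log\max\bigl(|\sigma(\gamma)|^3,|\sigma(\delta)|\bigr)\ll1 .
\]
If $K=\Q$, then $y_\sigma$ itself is bounded, and $b$ is a nonzero integer when $\omega$ is a N\'eron differential. So \eqref{eq arch} bounds $c_4$ and $\Delta$.
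\end{proof}

The degree of $j(E)$ has not been bounded, so Northcott's theorem does not apply directly.

\begin{pro}\label{pro northcott}
For every $B$, only finitely many elliptic curves $E/\Qb$ with $h(j(E))\leq B$ are quotients of some $J_1(M)$.
\end{pro}

\begin{proof}
The height of a singular modulus tends to infinity with its discriminant \cite[\S4]{bhk}, so we may assume that $E$ has no complex multiplication. It is a factor of the abelian variety attached to a newform, and this variety is isotypic over $\Qb$ \cite{ribet}. So $E$ is isogenous to all its Galois conjugates. Let $h_F$ be the stable Faltings height. Bounding $h_F(E)$ from above is equivalent to bounding $h(j(E))$ \cite{silverman}.

We use Elkies' description of the isogeny class \cite{elkies}. The curves isogenous to $E$ form the restricted product of trees $\mathcal T_p$, whose edges are the $p$-isogenies, and $\Gal(\Qb/\Q)$ acts on each tree. Let $\pi_p$ be the projection to $\mathcal T_p$. Consider a $p$-isogeny $E'\to E'/C$ defined over a number field $K$ over which $E'$ is semistable. Faltings' formula reads
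\[
h_F(E'/C)-h_F(E')=\frac12\log p-\frac{\log N\mathfrak a_C}{[K:\Q]},
\]
where the ideal $\mathfrak a_C\mid p$ is the index of the pull-back map on N\'eron differentials. The right-hand side is unchanged by isogenies of degree prime to $p$. Thus
\[
h_F(E')=h_F(E)+\sum_ph_p(\pi_pE'),
\]
with functions $h_p:\mathcal T_p\to\Q\log p$ vanishing at $\pi_pE$.

Each $h_p$ is convex along paths. Indeed, fix a place $v\mid p$ and a parameter $t$ of the formal group of $E'$. By Weierstrass preparation, $v(\mathfrak a_C)$ is the sum of the $v(t(P))$ over the nonzero points $P\in C$ lying in the formal group. The same sum over $E'[p]$ equals $v(p)$. So if $C_1\neq C_2$ have order $p$, then $\mathfrak a_{C_1}\mathfrak a_{C_2}$ divides $p$, and
\[
h_F(E'/C_1)+h_F(E'/C_2)\geq2h_F(E').
\]

We have $h_F(E^\sigma)=h_F(E)$, and the numbers $\log p$ are linearly independent over $\Q$. So $h_p$ vanishes at all the vertices $\pi_pE^\sigma$, and $h_p\leq0$ on the finite subtree that they span. The centre of this subtree is a Galois-stable vertex or edge. Choose $E^*$ such that $\pi_pE^*$ is a vertex of the centre for every $p$. Then $h_F(E^*)\leq h_F(E)$, and $j(E^*)$ is fixed by the square of every element of $\Gal(\Qb/\Q)$.

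Thus $j(E^*)$ lies in the compositum of all quadratic fields. By Bombieri and Zannier \cite{bz}, this field has only finitely many elements of bounded height. So $E$ lies in one of finitely many isogeny classes. Finally, Szpiro and Ullmo \cite{su} proved that for a fixed curve $E^*$ without complex multiplication and $C$ cyclic of order $n\geq3$, one has $h_F(E^*/C)=\frac12\log n+O(\log\log n)$. Hence each of these classes contains only finitely many curves of bounded height.
\end{proof}

\section{Further questions}\label{sec questions}

Theorem \ref{thm level} gives finiteness but no list, so the following parts of the questions in \cite[\S3]{brunault} remain open.

\begin{question}
Is there an elliptic curve over $\Q$, outside Table \ref{table list}, whose function field is generated by modular units on $Y_1(M)$ for some proper multiple $M$ of the conductor? There are at most finitely many.
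\end{question}

\begin{question}
Which $j$-invariants occur in the first part of Theorem \ref{thm level}?
\end{question}

\end{document}
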